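\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\cat}{{\rm CAT}$(0)$}
\newcommand{\Mod}{{\rm Mod}}
\newcommand{\Fix}{{\rm Fix}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Fixed points for mapping class groups on CAT$(0)$ spaces]
{Short proofs of fixed point theorems for mapping class groups on CAT$(0)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bridson proved two fixed point theorems for semisimple actions of mapping class groups on complete \cat\ spaces: Dehn twists are elliptic once the genus is at least $3$, and for a closed surface the whole group has a fixed point if the dimension of the space is smaller than the genus. We give short proofs of both. The first comes from one inequality for quadrilaterals and one lantern relation. The second rests on an Euler characteristic count, which replaces a case analysis of the Lickorish generators. The same arguments show that the second theorem holds without semisimplicity.
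\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proofs of the fixed point theorems in Bridson's paper \cite{source}.

The \emph{translation length} of an isometry $\gamma$ of a \cat\ space $X$ is $|\gamma|=\inf_{x\in X}d(x,\gamma x)$. One calls $\gamma$ \emph{semisimple} if this infimum is attained and \emph{parabolic} if it is not. A semisimple isometry is \emph{elliptic} when $|\gamma|=0$ and \emph{hyperbolic} otherwise. Throughout, actions are by isometries, dimension is covering dimension, and mapping classes preserve orientation and fix the boundary pointwise.

The central result of \cite{source} is its Theorem B, which is extended there to arbitrary actions as Theorem 1. The following statement contains both. The surface may have punctures and boundary, and the space need not be complete.

\begin{thmA}\label{t:twist}
Let $\Sigma$ be an orientable surface of finite type and genus at least $3$, and let $\Mod(\Sigma)$ act on a \cat\ space $X$. Then every Dehn twist $T$ satisfies $d(o,T^no)=O(\sqrt n)$ for each $o\in X$, and $|T|=0$. In particular, if the action is semisimple then $T$ has a fixed point.
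\end{thmA}

Bridson's proof, which has its origins in \cite{KL} and \cite[p.~257]{BH}, constructs a homomorphism from the centralizer of $T$ to $\R$. For hyperbolic $T$ this comes from the product decomposition of the union of the axes. For parabolic $T$ it comes from Busemann functions and a theorem of Karlsson and Margulis \cite{KM}. One then appeals to the calculation of the abelianisations of mapping class groups. We keep the idea of mapping the centralizer to an abelian group, but write the homomorphism down directly in terms of squared distances. This treats all isometries at once and needs no structure theory for \cat\ spaces. From surface topology we need only the lantern relation and the classification of surfaces. The whole proof is in Section \ref{s:twist}.

The second result is Theorem D of \cite{source}.

\begin{thmA}\label{t:dim}
Let $\Sigma_g$ be the closed orientable surface of genus $g$, and let $X$ be a complete \cat\ space with $\dim X<g$. Then every semisimple action of $\Mod(\Sigma_g)$ on $X$ has a global fixed point.
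\end{thmA}

The proof outlined in \cite{source} is carried out in \cite{dim}, and the recent account \cite{helly} still relies on it. Its strategy, which develops the Helly method of Farb \cite{farb}, is to find many commuting conjugates of each connected set of generating twists. We follow that strategy. The saving is in finding the conjugates. In \cite{dim} this takes six lemmas on subsets of the Lickorish curves, a case analysis, three packing constructions and a numerical lemma that depends on parity. Here one construction gives $\lceil g/k\rceil$ commuting conjugates of any connected set of $k+1$ Humphries twists, which is exactly the number required. (Bridson notes in \cite{dim} that the Humphries generators would give fewer cases. The Euler characteristic count makes it unnecessary to identify the supporting subsurfaces at all.) We also prove the required Helly-type statement directly, without nerves or joins.

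The estimate in Theorem \ref{t:twist} is uniform enough to give more.

\begin{thmA}\label{t:all}
Theorem \ref{t:dim} holds for all isometric actions, semisimple or not.
\end{thmA}

I have not found this in the literature. The case $g=2$ is due to Culler and Vogtmann \cite{CV}, and \cite{dim} proves the general case assuming that the twist about a curve cutting off one handle is elliptic. Theorem \ref{t:all} is proved in Section \ref{s:all}, which is not needed for Theorems \ref{t:twist} and \ref{t:dim}.

The other two theorems of \cite{source} describe particular actions, one on the Weil--Petersson completion and one in genus $2$. They are independent of the fixed point theorems and are not revisited here.

\section{Quadrilaterals, lanterns and Theorem A}\label{s:twist}

A geodesic space is \cat\ if distances between points of a geodesic triangle never exceed the corresponding distances in the Euclidean triangle with the same side lengths. In particular, if $m$ is the midpoint of $[p,q]$, then for every $x$
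\[
2d(x,m)^2\le d(x,p)^2+d(x,q)^2-\tfrac12 d(p,q)^2 .
\]
Add the cases $x=p'$ and $x=q'$, and use $d(p',q')^2\le 2d(p',m)^2+2d(q',m)^2$. Doing the same with $q$ and $q'$ exchanged, we obtain the quadrilateral inequality
\begin{equation}\label{e:quad}
\bigl|d(p,q)^2-d(p,q')^2-d(p',q)^2+d(p',q')^2\bigr|\le d(p,p')^2+d(q,q')^2 .
\end{equation}
This is well known: it is Enflo's roundness $2$ condition \cite{enflo}; see also \cite{BN}.

\begin{proposition}\label{p:sqrt}
Let a group act on a \cat\ space $X$, let $o\in X$, and let $\gamma$ be an element that lies in the commutator subgroup of its centralizer $Z$. Then $d(o,\gamma^no)=O(\sqrt n)$ and $|\gamma|=0$.
\end{proposition}

\begin{proof}
Write $\|a\|=d(o,ao)$. For $a\in Z$ and $n\ge0$ put
\[
\phi_n(a)=\|\gamma^na\|^2-\|\gamma^n\|^2 .
\]
For $a,b\in Z$, inequality \eqref{e:quad} with $(p,p',q,q')=(a^{-1}o,\,o,\,\gamma^nbo,\,\gamma^no)$ reads
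\begin{equation}\label{e:defect}
|\phi_n(ab)-\phi_n(a)-\phi_n(b)|\le\|a\|^2+\|b\|^2 .
\end{equation}
The right side does not depend on $n$. So $a\mapsto(\phi_n(a))_n$ is a homomorphism from $Z$ to the additive group of real sequences modulo bounded sequences. That group is abelian, so $\gamma$ is in the kernel: there is a constant $C$ with $|\phi_n(\gamma)|\le C$ for all $n$. Therefore
\[
\|\gamma^n\|^2=\phi_0(\gamma)+\dots+\phi_{n-1}(\gamma)\le Cn .
\]

If $a$ is any isometry and $y$ is the midpoint of $[x,ax]$, comparison for the triangle $x,ax,a^2x$ gives
\begin{equation}\label{e:mid}
d(y,ay)\le\tfrac12 d(x,a^2x).
\end{equation}
Thus $|a|\le\frac12|a^2|$. Hence $|\gamma|\le|\gamma^n|/n\le\sqrt{C/n}$ whenever $n$ is a power of $2$, so $|\gamma|=0$.
\end{proof}

It remains to check that Dehn twists satisfy the hypothesis. This fact is known, and is used for linear representations in \cite{KLS}, for example. The proof is Harer's lantern argument \cite{harer}, applied in the complement of the curve.

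\begin{proposition}\label{p:lantern}
If $\Sigma$ has genus at least $3$, the twist $T_c$ about any simple closed curve $c$ lies in the commutator subgroup of its centralizer in $\Mod(\Sigma)$.
\end{proposition}

\begin{proof}
Delete an open annular neighbourhood of $c$. Some component $R$ of what remains has genus at least $2$. We can therefore write $R$ as a four-holed sphere $L$ with a connected surface attached along three of its boundary circles $b_1,b_2,b_3$, the fourth circle being parallel to $c$. The lantern relation \cite[Proposition 5.1]{FM} states that
\[
T_c\,T_{b_1}T_{b_2}T_{b_3}=T_xT_yT_z
\]
for certain curves $x,y,z$, each of which divides $L$ into two pairs of pants. Every such pair of pants has some $b_i$ in its boundary, so none of $b_1,b_2,b_3,x,y,z$ separates $R$. By the classification of surfaces, these six curves are equivalent under homeomorphisms of $R$ fixing its boundary and punctures. Extended by the identity, such homeomorphisms commute with $T_c$. So the six twists have the same image in the abelianisation of the centralizer of $T_c$, and the relation shows that the image of $T_c$ is trivial.
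\end{proof}

Propositions \ref{p:sqrt} and \ref{p:lantern} together prove Theorem \ref{t:twist}.

\section{Intersections of convex sets}\label{s:convex}

Let $X$ be a complete \cat\ space. For a set $S$ of isometries and $\e\ge0$, put
\[
\Fix_\e(S)=\{x\in X\mid d(x,sx)\le\e\text{ for all }s\in S\}.
\]
This set is closed and convex \cite[II.6.2]{BH}. Only the fixed point set $\Fix_0(S)$ is needed for Theorem \ref{t:dim}. We say that two sets \emph{commute} if each element of one commutes with each element of the other. The next lemma is standard.

\begin{lemma}\label{l:commute}
If $S$ and $S'$ commute, $x\in\Fix_\e(S)$ and $x'\in\Fix_\e(S')$, then $\Fix_\e(S\cup S')$ contains a point within distance $d(x,x')$ of $x$.
\end{lemma}

\begin{proof}
The nearest point projection $\pi:X\to\Fix_\e(S)$ is $1$-Lipschitz \cite[II.2.4]{BH}. It commutes with $S'$, because $S'$ preserves $\Fix_\e(S)$. So $\pi(x')$ is such a point.
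\end{proof}

The following is a form, for convex sets, of the Bootstrap Lemma of \cite{dim,helly}. We deduce it from the classical characterisation of dimension: a metric space has dimension at most $n$ if and only if every continuous map from a closed subset to the $n$-sphere extends over the whole space \cite[Theorem 3.2.10]{eng}.

\begin{proposition}\label{p:rows}
Let $C_{ij}$ $(1\le i\le m,\ 0\le j\le k)$ be an array of closed convex subsets of $X$, where $m,k\ge1$ and $\dim X<mk$. Suppose that whenever one set is deleted from each row, the remaining $mk$ sets have a common point. Then $C_{i0}\cap\dots\cap C_{ik}\ne\emptyset$ for some $i$.
\end{proposition}

\begin{proof}
Let $P$ be the product of $m$ simplices of dimension $k$, that is, the polytope of non-negative arrays $(t_{ij})$ whose rows sum to $1$. Its boundary is an $(mk-1)$-sphere.

For a face $Q$ of $P$, let $C_Q$ be the intersection of those $C_{ij}$ for which $t_{ij}$ vanishes on $Q$ (so $C_P=X$). Each $C_Q$ is convex and, by hypothesis, non-empty. Hence it is contractible. Moreover $C_{Q'}\subseteq C_Q$ if $Q'\subseteq Q$. Extending over the faces in order of dimension, we get a continuous map $f:P\to X$ with $f(Q)\subseteq C_Q$ for all $Q$.

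If every row has empty intersection, we can define $h:X\to P$ by
\[
h(x)_{ij}=\frac{d(x,C_{ij})}{d(x,C_{i0})+\dots+d(x,C_{ik})}.
\]
This sends the closed set $A=\bigcup C_{ij}$ into $\partial P$. As $\dim X<mk$, the map $h|_A$ extends to $h':X\to\partial P$. Now $h'f:P\to\partial P$ sends each facet $\{t_{ij}=0\}$ into itself, so its restriction to $\partial P$ is homotopic in $\partial P$, along straight lines, to the identity. That restriction is also null-homotopic, since it extends over $P$. This is a contradiction.
\end{proof}

\section{Disjoint subsurfaces and Theorem B}\label{s:surface}

Until the proof of the theorem we assume that $g\ge2$.

\begin{lemma}\label{l:pack}
Let $N\subsetneq\Sigma_g$ be a compact connected subsurface of positive genus whose complement is connected, and let $k\ge-\chi(N)$ be an integer. Then $N$ has $m=\lceil g/k\rceil$ pairwise disjoint images under orientation-preserving homeomorphisms of $\Sigma_g$.
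\end{lemma}

\begin{proof}
We may assume that $m\ge2$. Let $N$ have genus $h\ge1$ and $b$ boundary circles, so that $2h+b-2\le k$. Joining two copies of $N$ by $b$ annuli gives a closed orientable surface of genus $2h+b-1\le k+1$. Capping one copy of $N$ with a $b$-holed sphere gives one of genus $h+b-1\le k$. Form the connected sum of the first surface with $m-2$ copies of the second, using discs disjoint from the copies of $N$. The result has genus at most $(m-1)k+1\le g$. Add handles, away from the copies of $N$, until the genus is $g$.

We now have $m$ disjoint copies of $N$ in $\Sigma_g$, each with connected complement. These complements have the same Euler characteristic and number of boundary circles as the complement of $N$. The classification of surfaces provides the required homeomorphisms.
\end{proof}

\subsection{The Humphries generators}

Let $c_1,\dots,c_{2g}$ be a chain of simple closed curves on $\Sigma_g$: consecutive curves cross once and the others are disjoint. Let $c_0$ be a boundary circle of a regular neighbourhood of $c_1\cup c_2\cup c_3$. It crosses $c_4$ once and misses the other curves, so the intersection graph of $c_0,\dots,c_{2g}$ is a tree in which $c_0$ is a leaf. Humphries \cite{hum} showed that the set $\mathcal H$ of twists about these $2g+1$ non-separating curves generates $\Mod(\Sigma_g)$; see \cite[Theorem 4.14]{FM}.

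The classes of $c_1,\dots,c_{2g}$ form a basis of $H_1(\Sigma_g;\Z/2)$, so the only linear relation among the $2g+1$ classes is $[c_0]=[c_1]+[c_3]$.

\begin{proposition}\label{p:conj}
Let $S\subseteq\mathcal H$ have $k+1\ge2$ elements. Then either $S$ is a union of two commuting proper subsets, or $S$ has $\lceil g/k\rceil$ pairwise commuting conjugates in $\Mod(\Sigma_g)$.
\end{proposition}

\begin{proof}
If the union of the curves of $S$ is disconnected, the first alternative holds. Suppose that it is connected. If $c_0,c_1,c_3$ all occur then so does $c_2$, and in this case we discard $c_0$. Let $U$ be the union of the curves that remain, and let $N$ be a regular neighbourhood of $U$. Every curve of $S$, including a discarded $c_0$, is isotopic into $N$.

The graph $U$ is connected and consists of at least $2$ and at most $k+1$ curves, crossing in the pattern of a tree. So $N$ has positive genus, and $-\chi(N)$, which is the number of crossings, is at most $k$. These curves form a basis of $H_1(U;\Z/2)$, and they are independent in $H_1(\Sigma_g;\Z/2)$. Hence $U$ does not separate $\Sigma_g$: otherwise the mod $2$ boundary of a complementary region would be a non-zero cycle in $U$ that bounds in $\Sigma_g$.

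Lemma \ref{l:pack} therefore applies to $N$. Conjugating $S$ by the resulting homeomorphisms gives $\lceil g/k\rceil$ sets with disjoint supports.
\end{proof}

\subsection{The proof of Theorem B}

If $g\le1$ there is nothing to prove, since a \cat\ space of dimension $0$ is a point. For $g\ge3$, each twist in $\mathcal H$ is elliptic by Theorem \ref{t:twist}.

The twists are also elliptic when $g=2$ (cf.\ \cite{CV}). Otherwise, being conjugate, they are all hyperbolic. Two distinct axes of a hyperbolic isometry bound a flat strip \cite[II.6.8, II.2.13]{BH} and $\dim X\le1$, so each twist has a unique axis, and commuting twists share their axis. As $c_1$ misses $c_0,c_3,c_4$ and $c_2$ misses $c_4$, all five twists translate the same line. This gives a non-trivial homomorphism $\Mod(\Sigma_2)\to\R$, whereas $H_1(\Mod(\Sigma_2);\Z)=\Z/10$ \cite[\S5.1]{FM}.

Now suppose that $\mathcal H$ has no common fixed point, and let $S\subseteq\mathcal H$ be a minimal subset without one. It has $k+1\ge2$ elements. By Lemma \ref{l:commute} it is not a union of two commuting proper subsets. So by Proposition \ref{p:conj} it has commuting conjugates $S_i=\{s_{i0},\dots,s_{ik}\}$, $1\le i\le m$, with $mk\ge g>\dim X$. If we delete one element from each $S_i$, the remaining elements have a common fixed point, by minimality and Lemma \ref{l:commute}. Proposition \ref{p:rows}, applied to $C_{ij}=\Fix_0(s_{ij})$, shows that some $S_i$ has a fixed point. Then so does its conjugate $S$, a contradiction. \qed

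\section{Actions with parabolics and Theorem C}\label{s:all}

Suppose first that $g\le2$. Proposition \ref{p:rows} with $m=1$ and $k=2$ shows that the three sides of any geodesic triangle in $X$ have a common point. So $X$ is an $\R$-tree. All isometries of an $\R$-tree are semisimple \cite[\S1]{CM}, and Theorem \ref{t:dim} applies.

For $g\ge3$ we repeat the preceding proof with approximate fixed points. Put $\delta(o)=\max_{s\in\mathcal H}d(o,so)$. Then $d(o,ao)\le\ell(a)\delta(o)$, where $\ell$ is word length with respect to $\mathcal H$. Call a finite set $S\subset\Mod(\Sigma_g)$ \emph{controlled} if there is a constant $K$ such that, for every $o\in X$, the set $\Fix_{\delta(o)/2}(S)$ contains a point within distance $K\delta(o)$ of $o$.

It suffices to prove that $\mathcal H$ is controlled. For then we can choose points $o_0,o_1,\dots$ with
\[
\delta(o_{n+1})\le\tfrac12\delta(o_n)\quad\text{and}\quad d(o_n,o_{n+1})\le K\delta(o_n).
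\]
These form a Cauchy sequence whose limit is a global fixed point. (This iteration is familiar from rescaling arguments such as that in \cite{shalom}. See \cite{HIJKW} for other ways of passing from almost fixed points to fixed points.) We need three observations.

\smallskip
(1) \emph{Conjugates of controlled sets are controlled.} Indeed, if $x\in\Fix_\e(S)$ then $ax\in\Fix_\e(aSa^{-1})$, and $d(o,ax)\le\ell(a)\delta(o)+d(o,x)$.

\smallskip
(2) \emph{The union of two commuting controlled sets is controlled.} This follows from Lemma \ref{l:commute}.

\smallskip
(3) \emph{Each single twist $T\in\mathcal H$ is controlled.} Fix an expression for $T$ as a product of commutators in its centralizer, and expand $\phi_n(T)$ using \eqref{e:defect}. The terms cancel in pairs up to the errors $|\phi_n(a)+\phi_n(a^{-1})|\le2\|a\|^2$. This bounds $|\phi_n(T)|$ by a finite sum of terms $\|w\|^2$, where the elements $w$ depend on neither $n$ nor $o$. The proof of Proposition \ref{p:sqrt} therefore gives
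\[
d(o,T^no)^2\le C_0\,n\,\delta(o)^2
\]
with $C_0$ independent of $n$ and $o$. Fix a power of two $n\ge4C_0$. Starting from $x=o$, replace $x$ by the midpoint of $[x,T^rx]$ for $r=n/2,n/4,\dots,1$ in turn. By \eqref{e:mid}, the final point $y$ satisfies
\[
d(y,Ty)\le d(o,T^no)/n\le\delta(o)/2 .
\]
It lies in the convex hull of $o,To,\dots,T^{n-1}o$, so $d(o,y)\le n\delta(o)$.

\smallskip
Suppose now that $S\subseteq\mathcal H$ is a minimal subset that is not controlled. By (3) it has $k+1\ge2$ elements. By (2) and Proposition \ref{p:conj} it has commuting conjugates $S_i=a_iSa_i^{-1}=\{s_{i0},\dots,s_{ik}\}$, $1\le i\le m$, with $mk>\dim X$. Consider the finitely many sets obtained by deleting one element from each $S_i$ and taking the union. By minimality, (1) and (2), they are all controlled, with a common constant $K$.

Given $o\in X$, let $B$ be the closed ball of radius $K\delta(o)$ about $o$. Proposition \ref{p:rows} applies to the sets $C_{ij}=B\cap\Fix_{\delta(o)/2}(s_{ij})$, and yields a point $x\in B\cap\Fix_{\delta(o)/2}(S_i)$ for some $i$. Then $a_i^{-1}x$ lies in $\Fix_{\delta(o)/2}(S)$, at distance at most $(K+\max_j\ell(a_j))\,\delta(o)$ from $o$. So $S$ is controlled, a contradiction. Thus $\mathcal H$ is controlled, and Theorem \ref{t:all} is proved. \qed

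\end{document}
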